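\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\title{The cosmological singularity problem at large $N$:\\ a crunch without a bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triple trace deformation of ABJM theory is dual to a big crunch in $AdS_4$. At weak
't~Hooft coupling it becomes an $O(N)\times O(N)$ vector model with a potential unbounded
from below. We study rotationally invariant states of this model at $N=\infty$, for any
strength of the deformation and with the full backreaction of the created particles. We
prove that at every singularity the deforming operator diverges at the conformal rate
$1/|t|$, while the share of the homogeneous condensate goes to zero. If the potential is
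regularized at a scale $\Lambda$, the operator stays above a fixed fraction of $\Lambda$
over any period shorter than the light crossing time of AdS. Without a regulator, no
linear, symmetric, unitary and causal matching condition continues the state at finite
energy.
\end{abstract}

\section{Introduction: bounces, unbounded potentials, and open questions}

Most accounts of the early universe rest on an assumption about a singularity. Inflating
space-times are incomplete towards the past \cite{BGV}, while ekpyrotic models need a
contracting universe to survive a big crunch \cite{KOSST}. General relativity cannot tell
us whether such a passage is possible.

The AdS/CFT correspondence \cite{Maldacena} turns this into a question about field
theory. There are asymptotically AdS solutions that end in a crunch, and in their dual
description an operator runs to infinity in finite time \cite{HH}. For $AdS_4$, Craps,
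Hertog and Turok identified the dual as a deformation of ABJM theory \cite{ABJM} that
reduces to a model of two coupled vectors \cite{CHT2}. The account given by Craps in
\cite{Craps} leaves two questions open. How does the coupled quantum system approach the
singularity? Can it be evolved further? A wall at infinite field was expected to create
too many particles, but other boundary conditions looked more promising.

Later work has given partial answers. For a related $AdS_5$ model, a perturbative
calculation \cite{CHT1} and a classical lattice simulation with a particular wall
\cite{BH} both speak against a bounce; the quantum three-dimensional model was left open
in \cite{BH}. Time-dependent states of a single vector were studied in \cite{ARS}.
Smolkin and Turok proposed a non-singular definition of that theory on de~Sitter space
\cite{ST}, and Kumar and Vaganov found that large $N$ backreaction can remove the
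singularity caused by a diverging quartic coupling \cite{KV}. Engelhardt and Horowitz
argued that a bulk bounce is impossible if the boundary evolution really ends, unless one
supplies a rule that matches states across the singularity \cite{EH}.

In this paper we address both questions without expanding in the deformation or in the
fluctuations. We find the rate at which every singularity is approached, and we exclude
both regularized bounces and causal matching rules. Throughout, the 't~Hooft coupling is
zero, the limit $N\to\infty$ is taken first, and the state is rotationally invariant. All
inhomogeneous quantum modes are kept.

In section~\ref{sec:model}, we set up the large $N$ equations. In
section~\ref{sec:bounds}, we derive two bounds on particle creation. In
section~\ref{sec:approach}, we use them to control the approach to the singularity, and
in section~\ref{sec:nogo} to rule out a bounce. Section~\ref{sec:concl} concludes.

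\section{AdS cosmologies and the large $N$ equations}\label{sec:model}

The model of \cite{CHT2} contains two $N$-component vectors $\vec\phi_i$, conformally
coupled on $\mathbb R\times S^2$ of unit radius. (Here $N$ stands for $2N^2$ of the gauge
theory.) The potential is $NW(\rho_1,\rho_2)$, with $\rho_i=\vec\phi_i^{\,2}/N$ and
\be\label{W}
W=-\frac g6\,\cO^3,\qquad \cO=\rho_1-\rho_2,\qquad g>0 .
\ee
In the notation of \cite{Craps}, $g=-\lambda$. The couplings do not run at $N=\infty$.

At large $N$, singlets are replaced by their expectation values, and each vector moves as
a free field with a self-consistent mass (see for instance \cite{KV}). A real spherical
harmonic with $k=\ell+\frac12$ has degeneracy $2k$ and amplitude $q_k$ obeying
\be\label{modes}
\ddot q_k+\big(k^2+\sigma(t)\big)q_k=0,\qquad \sigma_i=2\,\partial W/\partial\rho_i .
\ee
For \eq{W}, $\sigma_1=-g\cO^2=-\sigma_2$. We drop the index $i$ when discussing one
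vector.

Write $p=\dot q$, $a=(kq+ip)/\sqrt{2k}$ and $\|X\|^2=\langle X^\dagger X\rangle$, where
the expectation value includes an average over the $N$ components and $2k$ harmonics. The
state may be mixed and may contain a condensate. Define $r_k\geq0$ by $\|a_k\|=\sinh r_k$,
so that $\|a_k^\dagger\|=\cosh r_k$ and
\be\label{squeeze}
e^{-r_k}|z|\le\|za_k+\bar za_k^\dagger\|\le e^{r_k}|z|\qquad(z\in\mathbb C).
\ee
After subtracting the vacuum values, the field squared and the energy density of the
quanta are
\be\label{rho}
\rho=\frac1{4\pi}\sum_k\big(2k\|q_k\|^2-1\big),\qquad
\cE=\frac1{2\pi}\sum_kk^2\sinh^2r_k .
\ee
By a \emph{solution} we mean a solution of \eq{modes} and \eq{rho} with finite $\cE$. The
first sum then converges absolutely, since
$|\rho|\le\frac1{4\pi}\sum(e^{2r_k}-1)\le C(\sqrt\cE+\cE)$. The letters $c$ and $C$ denote
positive constants that may change from line to line, and $x_\pm=\max(\pm x,0)$.

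Consider first any bounded real $\sigma(t)$ on an interval $[t_1,t_2]$ of length at most
$\pi$. It gives a Bogoliubov transformation $a(t_2)=Aa(t_1)+Ba^\dagger(t_1)$, with
$|A|=\cosh s(k)$ and $|B|=\sinh s(k)$. The triangle inequality yields
\be\label{triangle}
|r_k(t_2)-r_k(t_1)|\le s(k)\le r_k(t_1)+r_k(t_2).
\ee
Let $S=\int|\sigma|dt$, $\|\sigma\|_2^2=\int\sigma^2dt$ and
$\hat\sigma(\omega)=\int\sigma e^{i\omega t}dt$. The Dyson series for
$\dot a=-ika-\frac{i\sigma}{2k}(a+a^\dagger)$ and Bessel's inequality give
\be\label{dyson}
s\le\frac Sk,\qquad |B|\le\frac{|\hat\sigma(2k)|}{2k}+\frac{S^2}{k^2}\ \ (k\ge S),\qquad
\sum_k|\hat\sigma(2k)|^2\le\pi\|\sigma\|_2^2 .
\ee

The same series shows that the initial value problem is well posed. For $|\sigma|\le R$, a
change $\delta\sigma$ produces $|\delta A|\le C_R\|\delta\sigma\|_2/k$ and
$|\delta B|\le|\widehat{\delta\sigma}(2k)|/2k+C_R\|\delta\sigma\|_2/k^2$. Hence
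$\sqrt{\cE}$ and $\rho=\frac1{2\pi}\sum\mathrm{Re}\langle a^\dagger a+aa\rangle$ at time
$t_2$ are Lipschitz functions of $\sigma\in L^2$, with a constant that depends only on $R$
and $\cE(t_1)$. Since $\|\delta\sigma\|_2\le\sqrt{t_2-t_1}\sup|\delta\sigma|$, the map
$\sigma\mapsto2\,\partial W(\rho[\sigma])$ is a contraction on a short interval. For any
given smooth $W$, the length of this interval depends only on a bound for
$\cE=\cE_1+\cE_2$. So there is a unique maximal solution, and it ends at a finite time
only if $\cE\to\infty$. We call such a future endpoint a \emph{crunch}.

If the sums \eq{rho} are truncated, differentiation gives
$\dot\cE_i=-\frac12\sigma_i\dot\rho_i$. The contraction is uniform in the truncation, so
we may remove the truncation and conclude that
\be\label{energy}
E=\cE+W(\rho_1,\rho_2)
\ee
is conserved.

\section{Particle creation and inverse scattering}\label{sec:bounds}

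A bounce requires the quanta created on the way down the potential to be absorbed on the
way back. We therefore ask how much can happen between two times at which $\cE$ is known.

Extend $\sigma$ by zero outside $[t_1,t_2]$. Then \eq{modes} is the scattering problem for
$H=-\partial_t^2-\sigma$, with transmission probability $1/\cosh^2s(k)$. This analogy is
well known \cite{scatt}, and Ageeva and Stepanov have recently used the associated KdV
integrals to bound graviton production \cite{AS}. Here we need bounds that hold for a
discrete spectrum, for any initial state, and for a mass squared of either sign. Let
$f(k,t)$ be the solution that equals $e^{-ik(t-t_1)}$ before $t_1$, so that
$\sqrt{2k}\,q_k(t)=fa(t_1)+\bar fa^\dagger(t_1)$.

\medskip\noindent\textbf{Result 1.} \emph{Let $t_2-t_1\le T<\pi$, let $\sigma$ be real and
bounded, and set $\bar\cE=\cE(t_1)+\cE(t_2)$. With a constant $C$ that depends only on
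$T$,}
\be\label{bound1}
\int_{t_1}^{t_2}\sigma_-^2\,dt\le C\bar\cE,
\ee
\emph{and for all real $k$ and $t_1\le t\le t_2$,}
\be\label{bound2}
\max\big\{|f(k,t)|,\ \rho(t)\big\}\le\exp\big[C(1+\bar\cE^{1/2})\big].
\ee

We first pass from the half-integers to all real $k$. In terms of the transfer matrix $U$
acting on $(q,p)$,
\[
b(k)\equiv kB(k)=\tfrac12\big[k(U_{11}-U_{22})+i(k^2U_{12}+U_{21})\big].
\]
This function is entire, is bounded by a polynomial times $e^{T|\mathrm{Im}\,k|}$, and has
even modulus on the real axis. By the Paley--Wiener theorem, its Fourier transform is
supported in $[-T,T]$. Choose a Schwartz function $\chi$ whose Fourier transform is one
near $[-T,T]$ and is supported in $(-\pi,\pi)$. The sampling formula then reads
$b(k)=\sum_{j\in\mathbb Z+1/2}b(j)\chi(k-j)$.

By \eq{triangle}, $|B(j)|\le w_j+w_j^2$, where
$w_j=\sinh r_{|j|}(t_1)+\sinh r_{|j|}(t_2)$. So $|b|\le b_1+b_2$, with
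$b_n(k)=\sum_j|j|w_j^n|\chi(k-j)|$. The function $\operatorname{arcsinh}x$ is subadditive
and at most $\min(x,\sqrt{2x})$, whence $s\le b_1/|k|+\sqrt{2b_2/|k|}$. Using the
Cauchy--Schwarz inequality and the rapid decay of $\chi$, we find
\be\label{Y}
Y^2\equiv\int_0^\infty k^2s^2dk\le\int\big(2b_1^2+4|k|b_2\big)dk
\le C\sum_jj^2w_j^2\le C\bar\cE .
\ee

Next we use the trace formula of Zakharov and Faddeev \cite{ZF}. For smooth real $\sigma$
of compact support, with $-\kappa_n^2$ the negative eigenvalues of $H$, it states that
\be\label{ZF}
\int_0^\infty k^2\ln\cosh s\,dk=\frac\pi{16}\int\sigma^2dt-\frac\pi3\sum_n\kappa_n^3 .
\ee
The sharp Lieb--Thirring inequality \cite{LT} is
$\sum\kappa_n^3\le\frac3{16}\int\sigma_+^2dt$. Since $\ln\cosh s\le s^2/2$, we get
$\int\sigma_-^2dt\le8Y^2/\pi$, which proves \eq{bound1} for smooth $\sigma$. The general
case follows from the continuity in $\sigma\in L^2$ found in section~\ref{sec:model}.

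To obtain \eq{bound2}, let $\tilde f$ be the solution that equals $e^{ikt}$ after $t_2$.
For real $k$ we have $\tilde f=\alpha\bar f+\beta f$, with $|\beta/\alpha|=\tanh s$. The
diagonal Green function $G(z)=(H-z)^{-1}(t,t)$ therefore satisfies
\[
h\equiv-2ik\,G(k^2)=f\tilde f/\alpha=|f|^2(1+\zeta),\qquad|\zeta|=\tanh s .
\]
It follows that $\vartheta(k)\equiv\arg h$ obeys $|\vartheta|\le\arcsin\tanh s\le s$, and
that $\ln|f|^2\le\ln|h|+2s$.

Because $H$ is self-adjoint, $G$ maps the upper half plane to itself. Thus $\ln G$ obeys a
once subtracted dispersion relation with density $\xi(x)=\frac1\pi\arg G(x+i0)\in[0,1]$,
which vanishes below the spectrum \cite{GS}. We subtract the same relation for the free
Green function $i/2k$. The constant is fixed by $h\to1$ as $z\to i\infty$, which holds
whenever $\sigma$ is bounded near $t$ \cite{Teschl}. The result is
\[
\ln h=\int_{x<0}\frac{\xi(x)\,dx}{x-z}
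+\frac1\pi\int_0^\infty\frac{2k'\vartheta(k')\,dk'}{k'^2-z}.
\]
For $z=k^2>0$, the first term is negative or zero. The real part of the second, multiplied
by $k$, is the Hilbert transform of $|k'|\vartheta(|k'|)$. The Hilbert transform preserves
the $L^2$ norm, so $F(k)=(\ln|f(k,t)|)_+$ satisfies
\be\label{F}
\Big(\int_0^\infty k^2F^2dk\Big)^{1/2}\le\tfrac32Y .
\ee

To turn this into a pointwise bound, note that $f$ is entire in $k$, has exponential type
at most $T$, and is bounded on the real axis. Let $m=\sup F<\infty$. Splitting the integral
at $|k|=1$ and using \eq{F} gives $\int_{\mathbb R}F\,dk\le2m+3Y$. Off the axis,
$\ln|f(x+iy)|$ is at most $T|y|$ plus the Poisson integral of $F$, whose integral over $x$
equals that of $F$. We average the subharmonic function $\ln|f|$ over a disc of radius 4
around any real point, and find
\[
m\le4T+\frac{2m+3Y}{2\pi}.
\]
Hence $m\le C(1+Y)$, which is the bound on $|f|$.

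Finally, $|f|^2-1=f(k,t)f(-k,t)-1$ has exponential type less than $2\pi$. It is
integrable, by \eq{dyson} and $||f|^2-1|\le e^{2s}-1$ applied to $[t_1,t]$. By Poisson
summation, its sum over half-integers equals its integral. With \eq{squeeze}, we obtain
\[
4\pi\rho(t)\le\sum_k\big(|f|^2e^{2r_k(t_1)}-1\big)
\le e^{2m}\Big[2\int_0^\infty F\,dk+\sum_k\big(e^{2r_k(t_1)}-1\big)\Big],
\]
and this completes the proof of \eq{bound2}.

\section{The approach to the singularity in $AdS_4$/ABJM}\label{sec:approach}

We now return to the coupled system with potential \eq{W}, and write $\cE=\cE_1+\cE_2$. For
the classical conformal wave equation, the blow-up rate was determined by Merle and Zaag
\cite{MZ}. In the quantum model, the outcome is as follows.

\medskip\noindent\textbf{Result 2.} \emph{There are positive constants $c$, $C$, $\epsilon$
and $E_0$, depending only on $g$, with the following properties. Every solution with
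$E<-E_0$ is singular in both the past and the future, and lives for a time at most
$C|E|^{-1/3}$. Every solution of any energy that crunches at $t=0$ satisfies}
\be\label{rate}
\frac c{|t|}\le\cO(t)\le\frac C{|t|}
\ee
\emph{for $t$ close enough to zero, and each fixed mode of $\vec\phi_1$ has
$\|q_k\|=O(|t|^{-1/2+\epsilon})$.}
\medskip

The key point is that \eq{bound1} bounds a time integral of $\cO^4$ by $\cE$, whereas
\eq{energy} says that $\cE=E+g\cO^3/6$. Suppose that a solution with $E<0$ exists on
$[-\tau,\tau]$, with $\tau\le1$. Then $I(u)=\int_{-u}^u\sigma_1^2dt$ obeys
$I\le C(I')^{3/4}$, that is, $(I^{-1/3})'\le-c$. This forces $I(\tau/2)\le C\tau^{-3}$. But
$\cO^3\ge6|E|/g$ gives $I(\tau/2)\ge c\tau|E|^{4/3}$. So $\tau\le C|E|^{-1/3}$, which proves
the first statement. Such states exist: a condensate
$\langle\vec\phi_1\rangle^2=N\varphi^2$ at rest, with vacuum fluctuations, has
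$E=\varphi^2/8-g\varphi^6/6$.

To prove \eq{rate}, we need to know how fast $\cE$ can change. We measure the amplitude of
the highly excited modes by
\[
D^2=\sum_{i,k}\big(\sqrt k\,\|q_{i,k}\|-1\big)_+^2 .
\]
By \eq{squeeze}, a mode contributes only if $e^{2r_k}\ge2$. There are finitely many such
modes, and they have $k\|p_k\|^2\le\frac12k^2e^{2r_k}\le8k^2\sinh^2r_k$. Therefore
\be\label{D}
D(t_2)\le D(t_1)+C\int_{t_1}^{t_2}\sqrt\cE\,dt,\qquad
\Big(\sum_{i,\,k\le K}k\|q_{i,k}\|^2\Big)^{1/2}\le D+2\sqrt K\quad(K\ge1).
\ee
Now take $t_2-t_1\le1$ and $K\ge\max(1,S)$, where $|\sigma|=|\sigma_1|=|\sigma_2|$. For
$k\le K$, we use $|\frac d{dt}\|a_k\||\le|\sigma|\|q_k\|/\sqrt{2k}$ and \eq{D}. For $k>K$,
\eq{triangle} shows that $\sinh r_k$ changes by at most $Cs(1+\sinh r_k(t_1))$, and
\eq{dyson} gives $s\le S/K$ and $\sum_{k>K}k^2s^2\le C(\|\sigma\|_2^2+S^2K)$. Altogether,
\be\label{growth}
\Big|\sqrt{\cE(t_2)}-\sqrt{\cE(t_1)}\Big|\le C\Big(\|\sigma\|_2+S\sqrt K
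+\frac SK\sqrt{\cE(t_1)}+\int_{t_1}^{t_2}|\sigma|D\,dt\Big).
\ee

Consider a crunch at $t=0$. Fix an earlier time $t_0>-1$ and let
$J(t)=\int_{t_0}^t\sigma_1^2dt'$. As before, $J-J_0\le C\dot J^{3/4}$, where only the
constant $J_0$ depends on the state. Once $J>J_0$, the positive function $(J-J_0)^{-1/3}$
decreases at a rate of at least $c$ until $t=0$. So $J\le C|t|^{-3}$ near the crunch. Since
$\sqrt\cE\le\sqrt{|E|}+C\dot J^{3/8}$, H\"older's inequality gives
$\int_{2t}^t\sqrt\cE\,dt'\le C|t|^{-1/2}$. Summing over dyadic intervals in \eq{D}, we find
\be\label{Drate}
D(t)\le C|t|^{-1/2}
\ee
near the crunch. There is a time $t_1\in[2t,t]$ with $\dot J(t_1)\le J(t)/|t|$, and hence
$\cE(t_1)\le C|t|^{-3}$. On $[t_1,t]$ we have $\|\sigma\|_2\le C|t|^{-3/2}$ and $S\le C/|t|$.
Taking $K=C/|t|$ in \eq{growth} gives $\cE(t)\le C|t|^{-3}$.

For the opposite bound, write $\cE(t)=L^3$, with $t$ so late that $L^3\ge\max(1,|E|)$, and
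set $x=L|t|$. Since $\cE\to\infty$, there is a first time $t_2\in(t,0)$ at which
$\cE=4L^3$. On $[t,t_2]$ we have $|\sigma|\le CL^2$, so $S\le CLx$. If $x$ is small we may
take $K=L$, and \eq{growth} and \eq{Drate} give $L^{3/2}\le CL^{3/2}(\sqrt x+x)$. Thus $x$
cannot be small, and $\cE(t)\ge c|t|^{-3}$. By \eq{energy}, the two bounds on $\cE$ imply
\eq{rate}.

We turn to the individual modes of $\vec\phi_1$. Move $t_0$ forward so that \eq{rate} and
\eq{Drate} hold on $[t_0,0)$, and define $f$ with $t_1=t_0$. Let $v$ solve
$\ddot v=g\cO^2v$, with $v(t_0)=1$ and $\dot v(t_0)=0$. By \eq{rate}, $\ddot v\ge c/t^2$, so
$v$ increases to infinity. Also $\frac d{dt}(\dot v/v)\le C/t^2$, so $\dot v/v\le C/|t|$.

Writing a solution of \eq{modes} as $q=vy$, we get $\frac d{dt}(v^2\dot y)=-k^2v^2y$. Let
$t_k=-1/(2|k|)$, with $|k|$ large enough that $t_k>t_0$. Because $v$ increases, two
integrations give
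\be\label{y}
|y(t)-y(t_k)|\le|t_k\dot y(t_k)|+\tfrac14\sup_{[t_k,t]}|y|\qquad(t_k\le t<0).
\ee
On $[t_0,t_k]$ we have $S\le Ck$, so $|f|$ and $|\dot f|/k$ are at most $C$ up to $t_k$.
Then \eq{y} gives the upper bound in
\be\label{fv}
c\,\frac{v(t)}{v(t_k)}\le|f(k,t)|\le C\,\frac{v(t)}{v(t_k)}\qquad(t_k\le t<0).
\ee
For the lower bound, take the real solution with $q(t_k)=1$ and $\dot y(t_k)=0$. By \eq{y},
it is at least $\frac23v(t)/v(t_k)$. It also equals $\mathrm{Re}(zf)$, with
$|z|=|q\dot f-\dot qf|/k\le C$.

Backreaction now limits the growth of $v$. Choose a half-integer $k_0$ such that $t_k>t_0$
and $r_k(t_0)\le1$ for $k\ge k_0$. Put $\gamma_k=v(t_k)^{-2}$ and
$\Sigma_k=\sum_{k_0\le j\le k}\gamma_j$. Evaluating \eq{squeeze}, \eq{D}, \eq{Drate} and
\eq{fv} at time $t_k$, we find
\[
\frac{\Sigma_k}{\gamma_k}\le C\sum_{j\le k}j\|q_j(t_k)\|^2\le\frac k{2\epsilon}
\]
for some $\epsilon\in(0,\frac12]$ that depends only on $g$. Thus
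$\Sigma_k\ge(1+2\epsilon/k)\Sigma_{k-1}$, and $\Sigma_k/\Sigma_j\ge c(k/j)^{2\epsilon}$ for
$k\ge j$. Since $\gamma_j$ decreases, $\Sigma_j\ge j\gamma_j/2$ for $j\ge2k_0$. It follows
that $\gamma_k/\gamma_j\ge c(k/j)^{2\epsilon-1}$. Interpolating between the times $t_k$ with
$\dot v/v\le C/|t|$, we get
\be\label{v}
\frac{v(t)}{v(t')}\le C\Big(\frac{t'}t\Big)^{1/2-\epsilon}
\ee
for $t'<t$ close to zero. Together with \eq{fv}, this proves the last statement of
Result~2. (For $k<k_0$, one starts \eq{y} at $t_{k_0}$.)

The classical law $\phi\sim|t|^{-1/2}$ quoted in \cite{Craps} thus predicts the right power
for $\cO$, but it fails for the field itself, however small $g$ is. The condensate carries
a fraction $O(|t|^{2\epsilon})$ of $\cO$, and the singularity is built from ever shorter
wavelengths.

A de~Sitter invariant solution illustrates this; we will not use it below. On the unit
$S^3$, a constant $\sigma=\frac14-\nu^2$ gives $\rho=-\nu\cot(\pi\nu)/4\pi$ \cite{ST}. A
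constant value $\cO_0$ must therefore satisfy
\[
4\pi\cO_0=\nu_2\cot\pi\nu_2-\nu_1\cot\pi\nu_1,\qquad\nu_{1,2}^2=\tfrac14\pm g\cO_0^2 .
\]
The right-hand side is of order $\cO_0^2$ for small $\cO_0$ and diverges as $\nu_1\to1$, so
there is a root with $\frac12<\nu_1<1$. On $\mathbb R\times S^2$ it becomes
$\cO=\cO_0/|\sin t|$, with modes that grow as $|t|^{1/2-\nu_1}$. The classical solution
would have $\nu_1=1$.

\section{Regulators and matching conditions}\label{sec:nogo}

One can try to pass the singularity by modifying the dynamics at large field and then
removing the modification, or by imposing a boundary condition at $t=0$ itself. We begin
with the first method. In the quantum mechanics of the homogeneous mode, it returns the
field to finite values immediately after the crunch.

\medskip\noindent\textbf{Result 3.} \emph{Fix $0<T<\pi$ and a solution that crunches at
$t=0$.}

\emph{(a) For the potential \eq{W}, follow the solution until the time $t_\Lambda$ at which
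$\cO$ first rises to a large value $\Lambda$, and continue with arbitrary bounded real
$\sigma_i(t)$. Then $\cE(t)\ge c\Lambda^3$ on $[t_\Lambda,T]$. Suppose that the continuation
is generated by a smooth potential $W_\Lambda(\cO)\ge-g\cO_+^3/6$ that is bounded below and
equals $W$ for $|\cO|\le\Lambda$. Then}
\be\label{stuck}
\cO(t)\ge c\Lambda\qquad(t_\Lambda\le t\le T),
\ee
\emph{and within this interval $\cO\le\Lambda$ for a total time of at most $C/\Lambda$. The
constants depend only on $g$ and $T$.}

\emph{(b) For any smooth $W(\rho_1,\rho_2)$, suppose that for some $i$ either $\rho_i$ is
unbounded above or $\int(\sigma_i)_-^2dt$ diverges at the crunch. Starting from the same
state at some $t_0<0$, take any sequence of bounded real mass histories that converges to
the given one uniformly on compact subsets of $[t_0,0)$. Then $\cE(t)\to\infty$ uniformly
on $[0,T]$.}
\medskip

For the proof, fix $t_1<0$ with $T-t_1\le(T+\pi)/2$, and apply Result~1 on $[t_1,t]$. In
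case (a), \eq{rate} gives
\[
C\big(\cE(t_1)+\cE(t)\big)\ge\int_{2t_\Lambda}^{t_\Lambda}g^2\cO^4dt'
\ge c|t_\Lambda|^{-3}\ge c\Lambda^3 .
\]
With a regularized potential, $g\cO_+^3/6\ge-W_\Lambda=\cE-E$, which implies \eq{stuck}.
Whenever $\cO\le\Lambda$, we then have $\sigma_1\le-c\Lambda^2$ and $\cE\le C\Lambda^3$.
Applying \eq{bound1} up to the last such time bounds their total duration by $C/\Lambda$.
In case (b), $\cE(t_1)$ converges, as does $\rho_i$ at each time before the crunch. The
left-hand side of \eq{bound1} or the supremum of that of \eq{bound2} therefore diverges
along the sequence, and so must $\cE(t)$.

The scaling in \eq{stuck} is the counterpart of that seen numerically in \cite{BH}, and it
holds for any shape of the wall. Part (b) covers regulators such as $\cO^4/\Lambda$; energy
conservation then sends $(\rho_1,\rho_2)$ to infinity at each $t\in[0,T]$. It also covers
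potentials with four independent or field-dependent sextic couplings. In particular, it
applies when $\lambda_{222}$ exceeds the critical value of \cite{BMB}, as in the scenario of
\cite{Craps}, provided that $\rho_1$ keeps running to infinity.

The second method includes boundary conditions that need not come from any wall, such as
letting the field reappear from the opposite direction. By a \emph{matching rule} we mean a
real linear map from the solutions of \eq{modes} for $t<0$ to those for $t>0$ that preserves
the commutators and commutes with rotations and with $O(N)\times O(N)$. On each mode it is a
real $2\times2$ matrix of unit determinant, which may depend arbitrarily on $k$. Linearity
is what one expects at large $N$, where singlet coefficients become numbers. One may also
compose the rule with a fixed $O(N)$ rotation, which changes nothing below. We call the rule
\emph{causal} if fields at spacelike separated points on opposite sides of $t=0$ commute.
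For free fields on a Milne space-time, a linear matching without particle creation was found
by Tolley and Turok \cite{TT}. Our model behaves differently.

\medskip\noindent\textbf{Result 4.} \emph{For the potential \eq{W}, no causal matching rule
maps a solution that crunches at $t=0$ to a finite energy solution on an interval
$0<t\le t_2$.}
\medskip

We do not assume that the two solutions are related by time reversal, or that they have the
same energy. The proof shows first that causality makes the rule independent of $k$, and
then that such a rule contradicts \eq{bound2}. Only $\vec\phi_1$ is needed.

A second solution of $\ddot u=g\cO^2u$ is $v\int_t^0v^{-2}dt'$, which is bounded and has
bounded derivative. By \eq{v}, every solution therefore obeys
$|u|+|t\dot u|=O(|t|^{\epsilon-1/2})$. Choose two real solutions $u_1,u_2$ with unit
Wronskian, and define the asymptotic data of a mode by
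\be\label{X}
X^-_{n,k}=\lim_{t\to0^-}\big(u_n\dot q_k-\dot u_nq_k\big),\qquad n=1,2 .
\ee
The expression in brackets has time derivative $-k^2u_nq_k=O(|t|^{2\epsilon-1})$. So the
limits exist, and they form a canonical pair.

To estimate them for large $k$, replace $q_k$ by $f$. Up to time $t_k$, the bracket is
$O(k^{3/2-\epsilon})$. By \eq{fv} and \eq{v}, its later change is at most a constant times
\[
k^2\int_{t_k}^0|t|^{\epsilon-1/2}(k|t|)^{\epsilon-1/2}dt=O(k^{3/2-\epsilon}).
\]
Restoring the factor $1/\sqrt{2k}$ and using \eq{squeeze}, we find
$\|X^-_{n,k}\|=O(k^{1-\epsilon})$. By time reversal, the same holds for the data $X^+_{n,k}$
of the outgoing solution. (If that solution is regular at $t=0$, the bound is immediate.)

The rule takes the form $X_k^+=M_kX_k^-$, with $M_k\in SL(2,\mathbb R)$. Up to factors of
$\pm i$, the entries of $M_k$ are the commutators $[X^+_{n,k},X^-_{n',k}]$. The uncertainty
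principle therefore gives
\be\label{M}
M_k=O(k^{2-2\epsilon}).
\ee
Our bounds are polynomial in $k$ and uniform in $t$, so the limits \eq{X} also hold for the
fields smeared with smooth functions on $S^2$. Causality then says that
$[X_n^+(\Omega),X_{n'}^-(\Omega')]$ is supported at $\Omega=\Omega'$. A rotationally
invariant distribution with this support is the kernel of a polynomial in the Laplacian. So
$M_k$ is a polynomial in $k^2$, and by \eq{M} it is a constant matrix $M$.

We may assume that $t_2-t_0<\pi$. All solutions of \eq{modes} are square integrable near
$t=0$, and the condition $X^+=MX^-$ preserves their Wronskians. It therefore defines a
self-adjoint extension $H$ of $-\partial_t^2-\sigma_1$ across $t=0$. This extension is
bounded below, because $-\sigma_1\ge0$ and the deficiency indices are finite.

The estimates above extend to complex $k$. Indeed, Gronwall's inequality bounds the
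evolution up to $t_k$ with an extra factor $e^{|t_0\,\mathrm{Im}\,k|}$, and \eq{y} holds as
it stands. The limits \eq{X} converge locally uniformly in $k$. Hence the transfer matrix
from $t_0$ to $t_2$ is entire, and is bounded by a polynomial times
$e^{(t_2-t_0)|\mathrm{Im}\,k|}$.

These are the properties that were used to derive \eq{Y}, \eq{F} and the bound on $|f|$ in
\eq{bound2}, at any time near which $\sigma$ is bounded. Since $\cE(t_0)$ and $\cE(t_2)$ are
finite, $|f(k,t)|$ is bounded uniformly for $t<0$. But by \eq{fv} it diverges as $t\to0$.
This contradiction proves Result~4.

\section{Conclusions and outlook}\label{sec:concl}

We have analyzed the weakly coupled dual of the $AdS_4$ crunch at large $N$. Backreaction
does not remove the singularity. The operator dual to the bulk scalar diverges as $1/|t|$ at
every crunch, and the divergence is carried by fluctuations rather than by the condensate. A
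regulator leaves the operator at the cutoff scale or beyond. The other boundary conditions
contemplated in \cite{Craps} do no better, as long as they act as causal matching rules. For
such rules, this closes the loophole noted in \cite{EH} in the present model.

Several questions remain. We have not shown that $|t|\cO$ converges to the de~Sitter value
$\cO_0$. Result~3 says nothing about times more than $\pi$ after the crunch, when the created
particles can refocus on the sphere. For potentials other than \eq{W}, it does not cover a
runaway that is purely of the type found in \cite{BMB}, with $\rho\to-\infty$ and
$\sigma>0$. Our method has a real limitation there, since a positive mass squared such as
$2\kappa^2/\cosh^2\kappa t$ creates no particles. Definitions through complex contours
\cite{ST}, inhomogeneous states, finite $N$ and finite 't~Hooft coupling also lie outside our
analysis. It would be particularly interesting to find a bulk version of \eq{bound1}, which
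could extend the argument to the regime where gravity is described by general relativity.

\end{document}
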